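\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\bf The Final State of the LTB and Szekeres Models with a Collapsing Core and $\Lambda>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dust solutions with $\Lambda>0$ in which a core collapses while the outer layers expand for ever are studied, in the LTB model and in its non-symmetric Szekeres generalization. Every such solution with positive density and no shell crossing tends to a stationary state. This state is either Schwarzschild--de Sitter spacetime, or a layer of the Einstein static universe between two Schwarzschild--de Sitter regions. One inequality on the initial data decides whether the curvature tends to that of vacuum. When it holds, the metric converges with all derivatives, across both horizons, at the exact rate $e^{-\sqrt\Lambda\,\tau}$. When it fails, the convergence is strictly slower. The density tail is found in closed form, from the singularity out to future infinity, where it freezes into the universal profile $R^{\sqrt3-3}$.
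\\
PACS numbers: 04.20.Jb, 04.70.Bw, 98.80.Jk
\end{abstract}

\section{The Introduction}

The LTB model \cite{Tolman} and its quasi-spherical Szekeres generalization \cite{Szekeres,BSS,PK} have the metric
\begin{equation}
g=-d\tau^2+\frac{(R'-\nu R)^2}{f^2(\mu)}\,d\mu^2+R^2\gamma_\mu .
\label{metric}
\end{equation}
The Einstein equations reduce to the Cauchy problem
\begin{equation}
\ddot R=-\frac{M(\mu)}{R^2}+\frac\Lambda3R,\qquad
R(0,\mu)=R_0(\mu),\qquad \dot R(0,\mu)=\dot R_0(\mu),
\label{cauchy}
\end{equation}
together with
\begin{equation}
f^2=1+\dot R^2-\frac{2M}{R}-\frac\Lambda3R^2,\qquad
4\pi\rho=\frac{M'-3\nu M}{R^2(R'-\nu R)} .
\label{constraints}
\end{equation}
Here $\mu$ labels the dust shells and runs over an open interval $I$, $\rho$ is the density, a dot is $\partial_\tau$ and a prime is $\partial_\mu$. A regular centre may be attached at the left end of $I$. The $\gamma_\mu$ are unit round metrics on the sphere. In a complex stereographic coordinate $\zeta$,
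\[
\gamma_\mu=\frac{|d\zeta|^2}{\mathcal E^2},\qquad
\mathcal E=\frac{|\zeta-P(\mu)|^2+S^2(\mu)}{2S(\mu)},\qquad
\nu=\frac{\mathcal E'}{\mathcal E}.
\]
On each shell $\nu$ is a first spherical harmonic, so its values fill an interval symmetric about $0$. The LTB model is the case $\nu\equiv0$. A general Szekeres solution has no Killing vector \cite{BST}.

We consider all smooth data with
\begin{equation}
\Lambda,\ M,\ f,\ R_0>0,\qquad R_0'-\nu R_0>0,\qquad M'-3\nu M>0 .
\label{data}
\end{equation}
The last two conditions make the initial density finite and positive. A solution is \emph{regular} if it has no shell crossing, that is, if $R'-\nu R>0$ for $\tau\ge0$ as long as $R>0$. It is \emph{mixed} if some shells collapse to $R=0$ and others expand without bound. We determine the limit $\tau\to+\infty$ of all regular mixed solutions.

Gromov \cite{Gromov} integrated the case $f=1$, $\nu=0$. He found that on expanding shells the Hubble function tends to $\sqrt{\Lambda/3}$ and the density falls as $e^{-\sqrt{3\Lambda}\,\tau}$. He also proposed a mixed solution made of a falling core and an escaping envelope. The de Sitter limit along expanding shells is now known for general $f$ \cite{BSS,BMP,WA,SI}. The shell that separates collapse from escape was identified in \cite{MLM,LMM}. It is shown in \cite{MLM26} to be a characteristic surface, across which Schwarzschild--de Sitter (SdS), Einstein static and LTB regions can be matched. In Newtonian cosmology it fixes the ultimate mass of a halo \cite{Busha,Dunner}. Late-time black hole horizons have been studied in particular exact solutions \cite{Gao,KKM}, and convergence to Kerr--de Sitter is a theorem for small vacuum perturbations \cite{HV}.

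To our knowledge the late-time geometry of a general mixed solution has not been determined. It cannot be read off from the limits along fixed shells, because every collapsing or escaping shell leaves each compact range of $R$. Our results are Theorems \ref{rate}--\ref{horizon}. They give the list of final states, the exact rate, the leading tail and the position of the horizons. They require neither small data nor spherical symmetry.

\section{The Input Equation and Its Factorization}

We choose the unit of length so that $\Lambda=3$. Thus $\sqrt3\,\tau$ below is $\sqrt\Lambda\,\tau$ in general units. Put
\[
s=M^{1/3},\qquad x=\frac Rs,\qquad m=\frac{s'}s-\nu>0,\qquad
y=\frac{R'-\nu R}{s}=x'+mx .
\]
Every shell then obeys the same equation, and the density has a simple form:
\begin{equation}
\ddot x=x-\frac1{x^2},\qquad 4\pi\rho=\frac{3m}{x^2y}.
\label{input}
\end{equation}
Since $\nu$ vanishes somewhere on each shell, $s'>0$, and $R'>0$ in a regular solution.

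Define
\[
W(x)=(x-1)\sqrt{1+\frac2x},\qquad
G(x)=W_x=\sqrt{1+\frac{3x^2+2x+1}{x^4+2x^3}} .
\]
Then $W^2=x^2+2/x-3$, and $W$ maps $(0,\infty)$ increasingly onto $\mathbb R$. The function $G$ is decreasing, $G>1$, and $G(1)=\sqrt3$. Equation (\ref{input}) reads $\ddot x=WG$. In the variables
\begin{equation}
\xi=\tfrac12(\dot x+W),\qquad \eta=\tfrac12(\dot x-W)
\label{xieta}
\end{equation}
it factorizes:
\begin{equation}
\dot\xi=G\xi,\qquad \dot\eta=-G\eta .
\label{factor}
\end{equation}
Hence $J=\xi\eta$ is constant on each shell, and
\begin{equation}
\dot x^2=W^2+4J,\qquad f^2=1-3s^2+4s^2J,
\label{energy}
\end{equation}
\begin{equation}
|\xi|\ge|\xi_0|e^{\tau},\qquad |\eta|\le|\eta_0|e^{-\tau}.
\label{bounds}
\end{equation}
The index $0$ marks initial values. The function $\xi_0(\mu)$ is given explicitly by the data, and it plays the part that $k(\mu)$ plays in \cite{Gromov}.

The point $\xi=\eta=0$ is the Einstein static universe, and $\sqrt3$ is its instability rate \cite{Eddington}. We need Moser's normal form at this saddle \cite{Moser}, extended along the whole of both separatrices. In the variables (\ref{xieta}) it has a short proof.

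\begin{lemma}\label{nf}
There are $\delta\in(0,1/8)$, a positive analytic function $\lambda(J)$ on $|J|<\delta$ with $\lambda(0)=\sqrt3$, and a positive analytic function $\Theta$ on $\mathcal N=\{|\xi\eta|<\delta\}$ with $\Theta(0,0)=1$, such that $U=\Theta\xi$ and $V=\eta/\Theta$ obey
\begin{equation}
\dot U=\lambda(J)U,\qquad \dot V=-\lambda(J)V .
\label{UV}
\end{equation}
If two points of $\mathcal N$ have the values $(U,V)$ and $(Ue^{\lambda\tau},Ve^{-\lambda\tau})$, where $\lambda=\lambda(UV)$, then the flow carries the first to the second in time $\tau$.
\end{lemma}

\begin{proof}
Since $x=W^{-1}(\xi-\eta)$, we have $1/G=\sum c_{jk}\xi^j\eta^k$. The series converges absolutely in a small square $|\xi|,|\eta|<\sqrt\delta$. There we put
\[
\frac1{\lambda(J)}=\sum_jc_{jj}J^j,\qquad
\Phi=\sum_{j\ne k}\frac{c_{jk}}{j-k}\,\xi^j\eta^k,\qquad
\Theta=e^{\lambda\Phi}.
\]
By (\ref{factor}), $\dot\Phi=G(\xi\Phi_\xi-\eta\Phi_\eta)=1-G/\lambda$. Therefore
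\begin{equation}
\frac{d}{d\tau}\ln\Theta=\lambda-G,
\label{transport}
\end{equation}
which is (\ref{UV}).

As $G>0$, the orbits of (\ref{factor}) are the origin, the four half-axes and the branches of the hyperbolas $\xi\eta=J$. Each orbit in $\mathcal N$ meets the square. It does so during a single time interval, because $|\xi|$ and $|\eta|$ are monotone. So (\ref{transport}) extends $\Theta$ uniquely and analytically to $\mathcal N$.

The two points in the last statement have the same $J=UV$ and the same signs of $\xi$ and $\eta$. Hence they lie on one orbit. Unless this orbit is the origin, (\ref{UV}) determines the time between them.
\end{proof}

On the axes these functions are elementary. The solution of $WZ_x=\sqrt3\,Z$ with $Z_x(1)=1$ is
\begin{equation}
Z(x)=\frac{12(x-1)}{\big(\sqrt{3x}+\sqrt{x+2}\big)^2}
\left(\frac{1+x+\sqrt{x^2+2x}}{2+\sqrt3}\right)^{\sqrt3},
\label{Z}
\end{equation}
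as logarithmic differentiation shows. We have $Z_x>0$ on $(0,\infty)$, and $Z\sim c_\infty x^{\sqrt3}$ at infinity with $c_\infty>0$.

On $\eta=0$ we have $\dot x=\xi=W$. So $WU_x=\sqrt3\,U$, and $U\sim\sqrt3(x-1)$ at $x=1$. On $\xi=0$ we have $\dot x=\eta=-W$, and the same argument applies to $-V$. Consequently
\begin{equation}
U=\sqrt3\,Z(x)\quad\text{on }\eta=0,\qquad
\Theta=\frac{1}{Z_x(x)}\quad\text{on }\xi=0 .
\label{axes}
\end{equation}

\section{The ``Pure'' Solutions (the Three Signs of $\xi_0$)}

The sign of $\xi_0$ decides the fate of a shell. We record the behaviour of $y$ in each case.

\medskip\noindent
\emph{Case 1: $\xi_0<0$ (collapse).} By (\ref{bounds}), $W=\xi-\eta$ is bounded above, and $\dot x=\xi+\eta$ would tend to $-\infty$ if the shell existed for ever. So $x\to0$ at a finite time $T(\mu)$. Near that time
\begin{equation}
T-\tau=\int_0^x\frac{d\tilde x}{\sqrt{W^2+4J}},
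\label{T}
\end{equation}
which shows that $T$ is smooth. Differentiating in $\mu$ gives $x'=|\dot x|\,(T'+O(x^{5/2}))$. Since $|\dot x|\sim\sqrt{2/x}$,
\begin{equation}
y=|\dot x|\,T'+mx+O(x^2).
\label{y1}
\end{equation}

\medskip\noindent
\emph{Case 2: $\xi_0=0$ (loitering).} Here $W=-\eta\to0$, so $R\to s$. By (\ref{energy}), $f^2=1-3s^2$, which means $9\Lambda M^2<1$. Let $\Gamma=\int_0^\tau G\,d\tau$. Differentiating (\ref{factor}) and $\dot x=2\xi-W$ in $\mu$ gives $\xi'=\xi_0'e^\Gamma$ and $\dot x'=2\xi'-Gx'$. As $G\to\sqrt3$,
\begin{equation}
x'=x_0'e^{-\Gamma}+\frac{\xi_0'}{\sqrt3}\,e^{\Gamma}\,(1+o(1)).
\label{y2}
\end{equation}

\medskip\noindent
\emph{Case 3: $\xi_0>0$ (escape).} Now $W$ is bounded below, the shell exists for ever by (\ref{energy}), and $x\to\infty$ by (\ref{bounds}). At late times
\[
\tau=\ln\frac{x}{A(\mu)}-\int_x^\infty\left(\frac1{\sqrt{W^2+4J}}-\frac1{\tilde x}\right)d\tilde x ,
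\]
where $A=\lim e^{-\tau}x$ is smooth and positive. Differentiating in $\mu$ gives $x'/\dot x\to A'/A$, so
\begin{equation}
\frac yx\to\frac{A'}A+m .
\label{y3}
\end{equation}
If this limit is positive, then $\rho$ falls as $e^{-3\tau}$, as found in \cite{Gromov} for $f=1$.

\medskip
The following criterion is auxiliary. It is a $\Lambda>0$ analogue of the conditions of \cite{HL,HK}. For special cases see \cite{Goncalves,WA,SC}. Necessity in Case 2 corresponds to Result 2 of \cite{LMM}.

\begin{proposition}\label{cross}
A shell has $y>0$ throughout its future if and only if
\[
T'\ge0\ \text{ in Case 1},\qquad \xi_0'\ge0\ \text{ in Case 2},\qquad A'/A+m\ge0\ \text{ in Case 3}.
\]
It is enough that $y>0$ near the end of its life. It is also enough that $x_0'\ge0$ and $\dot x_0'\ge0$.
\end{proposition}

\begin{proof}
From (\ref{input}),
\[
\ddot x'=(1+2x^{-3})x',\qquad \ddot y=(1+2x^{-3})y-3mx^{-2}.
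\]
So $\ddot y<y$ whenever $y\le0$. After a first zero, $y$ is therefore negative, decreasing and concave. If the shell exists for ever, then $\dot y+y$, and hence $y$, is eventually below a negative multiple of $e^\tau$. Thus a crossing occurs exactly when $y<0$ near the end of the life of the shell, and in Case 3 it forces a negative limit in (\ref{y3}). Comparison with (\ref{y1})--(\ref{y3}) gives the criterion. Finally, $x_0'\ge0$ and $\dot x_0'\ge0$ imply $x'\ge0$, so that $y\ge mx>0$.
\end{proof}

If $f\equiv1$, then $4J=3$ and $\xi_0$ never vanishes. Hence under (\ref{data}) there is no mixed solution with $f\equiv1$. Indeed, the function $k$ of \cite{Gromov} equals $2M/R_0^3$, and the mixed solution proposed there has $k>0$ in the core and $k<0$ outside. It therefore contains dust of negative density. With positive density one must allow $f\neq1$.

\section{The Asymptotic Properties near a Separating Shell}

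Let $a$ be a loitering shell, and let a star denote values at $\mu=a$. Define
\begin{equation}
g_*=-d\tau^2+\frac{(dR-u_*d\tau)^2}{f_*^2}+R^2\gamma_a,\qquad
u_*(R)=s_*W(R/s_*).
\label{sds}
\end{equation}
We have $f_*^2-u_*^2=1-2M_*/R-R^2=:D$. The substitution $dt=d\tau/f_*+u_*dR/(f_*D)$ turns (\ref{sds}) into $-D\,dt^2+dR^2/D+R^2\gamma_a$. So $g_*$ is the SdS metric of mass $M_*$, in Painlev\'e--Gullstrand coordinates that are regular for all $R>0$ \cite{Volovik}. Its horizons $r_b<s_*<r_c$ are given by $u_*(r_b)=-f_*$ and $u_*(r_c)=f_*$.

Where $R'>0$ we may use $R$ as a coordinate in place of $\mu$, as in \cite{LLB}. With $u=\dot R$ we have $d\mu=\mu_R(dR-u\,d\tau)$, and (\ref{metric}) becomes
\begin{equation}
g=-d\tau^2+\frac{(1-\nu R\mu_R)^2}{f^2}(dR-u\,d\tau)^2+R^2\gamma_\mu,\qquad
u=s\big(W(R/s)+2\eta\big).
\label{euler}
\end{equation}
We write
\[
\theta=e^{-\sqrt3\,\tau},\qquad \epsilon=\mu-a,\qquad \ell=|\epsilon|\ln(1/|\epsilon|).
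\]

\begin{theorem}\label{rate}
Assume (\ref{data}), $\xi_0(a)=0$ and $\xi_0'(a)>0$, and put
\[
C=\frac{\sqrt3\,Z_x(x_0(a))}{\xi_0'(a)}>0 .
\]
Then some band $|\epsilon|\le\epsilon_0$ is free of shell crossings, and the following holds in it.

(i) Let $K\subset(0,\infty)$ be a compact interval. For large $\tau$, each $R\in K$ is the radius of exactly one shell, and
\begin{equation}
\mu-a=\theta\,z(R,\theta,\tau\theta),\qquad
g=g_*+\theta\,\tilde g(R,\theta,\tau\theta,\zeta).
\label{smooth}
\end{equation}
The function $z$ and the components of $\tilde g$ are smooth up to and including $\theta=\tau\theta=0$, and $z(R,0,0)=CZ(R/s_*)$. In particular, $g-g_*$ and all its derivatives are $O(\theta)$ on $K\times S^2$.

(ii) There is $\tau_1$ such that, uniformly for $\tau\ge\tau_1$, $|\epsilon|\le\epsilon_0$ and $0<x<\infty$,
\begin{equation}
4\pi\rho=3Cm_*\,e^{-\sqrt3\,\tau}\,\frac{Z_x(x)}{x^2}\,\big(1+O(\ell+\tau\theta)\big).
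\label{tail}
\end{equation}
\end{theorem}

\begin{proof}
Since $J(a)=0$, we can take $\epsilon_0$ so small that $|J|\le\delta/2$ in the band and $\xi_0$ has the sign of $\epsilon$. By (\ref{axes}), $U_0'(a)=\sqrt3/C$. Hence
\begin{equation}
U_0=\epsilon\,\tilde U(\mu),\qquad \tilde U(a)=\sqrt3/C,\qquad
\lambda(J(\mu))=\sqrt3+\epsilon\,\tilde\lambda(\mu),
\label{taylor}
\end{equation}
with smooth $\tilde U$ and $\tilde\lambda$.

\smallskip
\emph{Step 1: the ranges $x<1/2$ and $x>2$.} Here $W^2>5/4$. By (\ref{bounds}) there is $\tau_1$ after which $2|\eta|<1$ in the band. We decrease $\epsilon_0$ so that all its shells exist beyond $\tau_1$. For $\tau\ge\tau_1$, both $\dot x=W+2\eta$ and $\xi=W+\eta$ have the sign of $W$ in these ranges. Thus $\epsilon\neq0$ and
\[
\dot x=v(x,J):=W\sqrt{1+4J/W^2}.
\]

On this branch of the phase plane, regard $L=\lambda^{-1}\ln|U|$ as a function of $(x,J)$. By (\ref{UV}), $\dot L=1$, so $L_x=1/v$. With $x_1=1/2$ or $x_1=2$ respectively,
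\[
L_J(x,J)=L_J(x_1,J)-2\int_{x_1}^xv^{-3}\,d\tilde x .
\]
This is uniformly bounded, because $|W|^{-3}$ is integrable at $0$ and at $\infty$. Also $\sqrt3\,L(x,0)=\ln|\sqrt3\,Z(x)|$ by (\ref{axes}).

Along the shells,
\begin{equation}
L(x,J(\mu))=\tau+\frac{\ln|U_0(\mu)|}{\lambda(J(\mu))}.
\label{Lshell}
\end{equation}
Inserting (\ref{taylor}) and $J=O(\epsilon)$, we obtain
\begin{equation}
\epsilon=C\theta Z(x)\,(1+O(\ell)).
\label{epsZ}
\end{equation}
Differentiating (\ref{Lshell}) in $\mu$ at fixed $\tau$ gives
\[
\frac{x'}{v}=\frac{1+O(\ell)}{\sqrt3\,\epsilon}.
\]
Now $v=W(1+O(\epsilon))$, and $x/|W|$ is bounded in both ranges. Using (\ref{epsZ}) and $WZ_x=\sqrt3\,Z$, we find
\begin{equation}
y=x'+mx=\frac{W}{\sqrt3\,\epsilon}\,(1+O(\ell))=\frac{1+O(\ell)}{C\theta Z_x(x)} .
\label{yfar}
\end{equation}
By (\ref{input}) this is (\ref{tail}) in these ranges.

Every shell with $\epsilon\ne0$ ends its life in one of the two ranges, and (\ref{yfar}) is positive if $\epsilon_0$ is small. By Proposition \ref{cross} the band has no crossing, the shell $a$ included. In particular $T'\ge0$ for $\epsilon<0$. So the shells that exist at a given time form an interval, on which $R$ is strictly increasing.

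\smallskip
\emph{Step 2: $R\in K$.} We look for the shell of radius $R$ in the form $\mu=a+\theta z$. Put $\omega=\tau\theta$ and $w=W(R/s(\mu))$. By Lemma \ref{nf} and (\ref{taylor}), the shell $\mu$ is at the point $(w+\eta,\eta)\in\mathcal N$ at time $\tau$ if and only if
\begin{equation}
\begin{aligned}
(w+\eta)\,\Theta(w+\eta,\eta)&=z\,\tilde U(\mu)\,e^{\omega z\tilde\lambda(\mu)},\\
\eta/\Theta(w+\eta,\eta)&=\theta\,V_0(\mu)\,e^{-\omega z\tilde\lambda(\mu)} .
\end{aligned}
\label{ift}
\end{equation}
Treat $(R,\theta,\omega)$ as independent parameters. The system (\ref{ift}) is smooth in them and in the unknowns $(z,\eta)$. For $\theta=\omega=0$ it has the solution $\eta=0$, $z=CZ(R/s_*)$, by (\ref{axes}). There its Jacobian matrix with respect to $(z,\eta)$ is triangular, with non-zero diagonal entries $-\tilde U(a)$ and $1/\Theta$.

Since $K$ is compact, the implicit function theorem gives smooth $z$ and $\eta$ for all $R\in K$ and small $(\theta,\omega)$. By Step 1 no other shell of the band has radius $R$ at time $\tau$.

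The second equation in (\ref{ift}) shows that $\eta$ is $\theta$ times a smooth function. The same is true of $\mu-a$ and of $\mu_R=\theta z_R$. So the coefficients of (\ref{euler}) are smooth in $(R,\theta,\omega,\zeta)$ and equal those of $g_*$ at $\theta=0$. This proves (\ref{smooth}). The bound on derivatives follows from $\dot\theta=-\sqrt3\,\theta$ and $\dot\omega=\theta-\sqrt3\,\omega$.

Finally, choose $K$ to contain all radii in the band with $1/2\le x\le2$, and increase $\tau_1$ if necessary. For these radii
\[
y=\frac{1-\nu R\theta z_R}{s\,\theta z_R}=\frac{1+O(\tau\theta)}{C\theta Z_x(x)},
\]
which completes the proof of (\ref{tail}).
\end{proof}

The rate in Theorem \ref{rate} is exact in an invariant sense. The scalar curvature is $4\Lambda+8\pi\rho$, and by (\ref{tail}) $\rho/\theta$ has a positive limit at every fixed $R$. Taylor expansion of (\ref{smooth}) gives a complete asymptotic series in the terms $\tau^j\theta^k$ with $0\le j<k$. For analytic data the implicit function theorem is analytic, and the series converges at late times. The initial data enter the leading tail only through the mass $M_*$ and the factor $Cm_*$, which is a monopole plus a dipole.

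Because (\ref{epsZ}) and (\ref{tail}) are uniform, we may also let $\tau\to\infty$ on a fixed escaping shell of the band. With $x\sim Ae^\tau$ and $Z\sim c_\infty x^{\sqrt3}$, this gives
\begin{equation}
\begin{aligned}
\mu-a&=Cc_\infty A^{\sqrt3}\,(1+O(\ell)),\\
\lim_{\tau\to\infty}4\pi e^{3\tau}\rho&=3\sqrt3\,Cc_\infty m_*\,A^{\sqrt3-3}\,(1+O(\ell)).
\end{aligned}
\label{frozen}
\end{equation}
At a fixed late time $A$ is proportional to $R$, to leading order in $\epsilon$. So the dust that only just escapes freezes into the profile $\rho\propto R^{\sqrt3-3}$. The exponent does not depend on $\Lambda$, on the mass or on the initial data.

\section{The Structure of the Solution When $\xi_0$ Changes Sign}

We now consider an arbitrary regular mixed solution, with no assumption on the zeros of $\xi_0$. Convergence of metrics refers to their components in the coordinates of (\ref{euler}).

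\begin{theorem}\label{final}
For every regular mixed solution with data (\ref{data}) there are $a\le b$ in $I$ such that the shells $\mu<a$ collapse, the shells $a\le\mu\le b$ loiter, and the shells $\mu>b$ escape. Put
\[
\mu_\infty(R)=
\begin{cases}
a,& R\le s(a),\\
s^{-1}(R),& s(a)\le R\le s(b),\\
b,& R\ge s(b).
\end{cases}
\]
Let $g_\infty$ be the stationary metric (\ref{euler}) with $\mu=\mu_\infty(R)$ and $\eta=0$. It is SdS of mass $M(a)$ for $R<s(a)$, Einstein static for $s(a)<R<s(b)$, and SdS of mass $M(b)$ for $R>s(b)$.

On every compact interval $K\subset(0,\infty)$, the functions $M$, $f$, $u$ and the metrics $\gamma_\mu$ converge uniformly to those of $g_\infty$ as $\tau\to\infty$. The metric $g$ converges to $g_\infty$ in $L^p(K\times S^2)$ for all $p<\infty$, and uniformly in the LTB model. Exactly one of the following holds.

(A) $\xi_0'(a)>0$. Then $a=b$, and $g$ converges to SdS with all derivatives at the rate $\theta$, as in Theorem \ref{rate}.

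(B) $\xi_0'(a)=0$. Then $\rho\to\Lambda/4\pi$ on every loitering shell, so the curvature does not tend to that of vacuum. Moreover, for every $R<s(a)$,
\[
\frac{M(a)-M(\mu(\tau,R))}{\theta}\to+\infty .
\]
\end{theorem}

\begin{proof}
\emph{Order of the shells.} By Proposition \ref{cross}, $T$ is finite and non-decreasing on each component of $\{\xi_0<0\}$. Suppose a component had a left endpoint in $I$. That shell would loiter, so $T$ would tend to infinity there by continuous dependence on the data. This contradicts monotonicity. Hence $\{\xi_0<0\}=\{\mu<a\}$ for some $a\in I$.

The shells $\mu\ge a$ exist for ever, and $R$ increases with $\mu$. So every shell outside an escaping shell also escapes. The open set $\{\xi_0>0\}$ is therefore $\{\mu>b\}$, with $b\ge a$.

\smallskip
\emph{Convergence.} At a late time $\tau$ the existing shells form an interval. By (\ref{T}), $R\to0$ at its left end, while $R\to\infty$ with $\tau$ on any fixed escaping shell. So for large $\tau$ the function $\mu(\tau,R)$ is defined on $K$, and it increases with $R$.

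Fix $R$. A shell with label less than $\mu_\infty(R)$ either collapses or tends to a radius less than $R$. A shell with label greater than $\mu_\infty(R)$ either escapes or tends to a radius greater than $R$. Hence $\mu(\tau,R)\to\mu_\infty(R)$. The functions are monotone and the limit is continuous, so the convergence is uniform on $K$. By (\ref{bounds}), $\eta\to0$ uniformly as well. This proves the convergence of $M$, $f$, $u$ and $\gamma_\mu$, and of $g$ when $\nu=0$.

It remains to treat the factor $1-\nu R\mu_R$. Regularity for both signs of $\nu$ gives $|\nu|R\mu_R<1$, so this factor is bounded. On each component of $K\setminus[s(a),s(b)]$ we have $\mu_R>0$ and $\int\mu_R\,dR\to0$, so $\mu_R\to0$ in measure. If $a<b$, then $\xi_0'=0$ on $[a,b]$. There $x'=x_0'e^{-\Gamma}$, so $R'=s'x+sx'\to s'$ uniformly. Thus $\mu_R\to\partial_R\mu_\infty$ for $s(a)<R<s(b)$. Bounded convergence in measure gives convergence in $L^p$.

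Outside the layer $s(a)\le R\le s(b)$, the metric $g_\infty$ has the form (\ref{sds}). Inside, it is the solution (\ref{metric}) with $x\equiv1$ and $f^2=1-3s^2$. Solutions with $x'=0$ are the Friedmann members of the Szekeres family \cite{PK}, and this one is static. For $\nu=0$ it reads $-d\tau^2+dR^2/(1-3R^2)+R^2\gamma$.

\smallskip
\emph{The alternative.} By Proposition \ref{cross}, $\xi_0'(a)\ge0$. In case (A) the zero at $a$ is isolated, so $a=b$ and Theorem \ref{rate} applies. In case (B), $\xi_0'=0$ on all of $[a,b]$. By (\ref{y2}), $x\to1$ and $y\to m$ on these shells, so $4\pi\rho\to3=\Lambda$.

Now fix $R<s(a)$ and let $\mu=\mu(\tau,R)$, which tends to $a$ from below. The state $(\xi,\eta)$ of this shell tends to $(W(R/s(a)),0)$. By (\ref{UV}) and (\ref{axes}),
\[
U_0(\mu)\,e^{\lambda(J(\mu))\tau}\to\sqrt3\,Z(R/s(a)).
\]
By (\ref{bounds}), $\xi_0(\mu)=O(e^{-\tau})$. Hence $J(\mu)=O(e^{-\tau})$ and $(\lambda-\sqrt3)\tau\to0$. Using (\ref{axes}) once more, we get
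\begin{equation}
\frac{\xi_0(\mu(\tau,R))}{\theta}\to\sqrt3\,Z_x(x_0(a))\,Z(R/s(a))\ne0 .
\label{universal}
\end{equation}
In case (B), $\xi_0(\mu)=o(a-\mu)$, so $(a-\mu)/\theta\to\infty$. Since $M'(a)>0$, the last claim follows.
\end{proof}

Relation (\ref{universal}) also gives the slower rates. If $\xi_0$ has a zero of finite order $n$ at $a$, the mass deficit at fixed $R<s(a)$ is of exact order $e^{-\sqrt\Lambda\,\tau/n}$.

Next we locate the horizons in case (A). Let $\mathcal O$ be the causal past of the history of the shell $a$. A signal from the core can reach the escaping dust only by crossing this shell. So the inner boundary of $\mathcal O$ is the event horizon of the black hole. The outer boundary is its cosmological horizon.

\begin{theorem}\label{horizon}
In case (A) there is a constant $C_0$ such that, for large $\tau$,
\[
\{r_b+C_0\theta<R<r_c-C_0\theta\}\subset\mathcal O\subset\{r_b-C_0\theta<R<r_c+C_0\theta\}.
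\]
On the event horizon,
\begin{equation}
M=M_*-M'(a)\,C\,|Z(r_b/s_*)|\,\theta+O(\tau\theta^2).
\label{masslaw}
\end{equation}
In the advanced Killing time $t_+$ of $g_*$, the mass deficit decays as $e^{-\kappa t_+}$, where in general units
\begin{equation}
\kappa=\sqrt{\Lambda\left(1-(9\Lambda M_*^2)^{1/3}\right)} .
\label{kappa}
\end{equation}
This rate lies strictly between the surface gravities of the two horizons.
\end{theorem}

\begin{proof}
By (\ref{euler}), every causal curve obeys $|dR/d\tau-u|\le\sigma:=f/(1-\nu R\mu_R)$. Equality holds for the null curves with constant $\zeta$. By Theorem \ref{rate} there is $C_0>0$ with
\[
|u-u_*|+|\sigma-f_*|\le C_0\theta
\]
for $r_b/2\le R\le2r_c$ and large $\tau$. Note also that $du_*/dR=G>1$.

Let $\Delta=R-r_b$. On the hypersurface $\Delta=-C_0\theta$, a causal curve has
\[
\frac{d\Delta}{d\tau}\le u_*+f_*+C_0\theta\le\Delta+C_0\theta=0<\frac{d}{d\tau}(-C_0\theta).
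\]
So no future-directed causal curve leaves the set $\{\Delta\le-C_0\theta\}$. At late times this set does not contain the shell $a$, whose radius tends to $s_*>r_b$.

Conversely, take an event inside the shell $a$ with $\Delta>C_0\theta$. Along the outgoing null curve with constant $\zeta$,
\[
\frac{d}{d\tau}(\Delta-C_0\theta)\ge\Delta-C_0\theta .
\]
So $\Delta-C_0\theta$ grows exponentially until the curve meets the shell $a$. The same two arguments, with $\Delta=r_c-R$ and ingoing curves, apply at $r_c$. This proves the inclusions.

Substituting $R=r_b+O(\theta)$ in (\ref{smooth}) gives (\ref{masslaw}). The advanced time obeys
\[
dt_+=dt+\frac{dR}D=\frac{d\tau}{f_*}+\frac{dR}{f_*(f_*-u_*)} .
\]
Hence $\tau=f_*t_++\mathrm{const}+O(\theta)$ on the event horizon, and $\kappa=\sqrt3\,f_*$. This is (\ref{kappa}). The surface gravities are $|D_R|/2=f_*G(r/s_*)$ at $r=r_b$ and $r=r_c$. Since $G$ decreases and $G(1)=\sqrt3$, they lie on opposite sides of $\kappa$.
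\end{proof}

Case (A) occurs for every final mass with $0<9\Lambda M_*^2<1$. To see this, take $s=\mu$, $a=M_*^{1/3}$ and a constant $x_0<1$, so that the initial density is uniform. Put $\beta_c=|W(x_0)|$ and $\beta_F=\sqrt{\beta_c^2+3}$. Choose $\mu_1>a$ with $3\mu_1^2<1$. Let $\dot x_0=\beta(\mu)$ be a smooth, positive, non-decreasing function such that
\begin{itemize}
\item $\beta$ is constant near $\mu=0$, and $\mu_1^2(\beta_F^2-\beta^2(0))<1$;
\item $\beta(a)=\beta_c$ and $\beta'(a)>0$;
\item $\beta=\beta_F$ for $\mu\ge\mu_1$.
\end{itemize}
The first condition holds when $\beta(0)$ is slightly below $\beta_c$. Let $\nu$ be any Szekeres dipole with $|\nu|<1/\mu$ and compact support in $(0,\mu_1)$.

Then $f^2=1-\mu^2(\beta_F^2-\beta^2)>0$, and (\ref{data}) holds. Also $\xi_0=(\beta-\beta_c)/2$ has a simple zero at $a$. The solution is regular by Proposition \ref{cross}. It has a regular centre, expands everywhere at $\tau=0$, and is exactly the flat Friedmann universe for $\mu\ge\mu_1$.

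Case (B) occurs too. If instead $\beta=\beta_c$ exactly on an interval $[a,b]\subset(0,\mu_1)$, which may be a single point with $\beta'(a)=0$, the solution is still regular and mixed. This realizes the remaining final states of Theorem \ref{final}.

\section{Discussion and Conclusion}

For the LTB and quasi-spherical Szekeres models with $\Lambda>0$ and data (\ref{data}), we have obtained the following results.
\begin{itemize}
\item Every regular mixed solution has a stationary final state, which is fixed by the zero set of the explicit function $\xi_0(\mu)$. It is SdS, or an Einstein static layer between two SdS regions.
\item The curvature tends to that of SdS exactly when $\xi_0'(a)>0$. Otherwise dust of density $\Lambda/4\pi$ remains for ever at the radius $(3M(a)/\Lambda)^{1/3}$.
\item A zero of $\xi_0$ with $\xi_0'>0$ persists under $C^1$-small changes of $\xi_0$, and Theorem \ref{rate} needs no further hypothesis. It applies to the band even if shells cross elsewhere.
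\item In that case the approach to SdS holds with all derivatives, across both horizons, at the exact rate $e^{-\sqrt\Lambda\,\tau}$. No regular mixed solution completes its accretion faster. This is slower than the law $e^{-\sqrt{3\Lambda}\,\tau}$ that governs a fixed expanding shell.
\item The black hole gains its last mass according to (\ref{masslaw}), with the rate (\ref{kappa}).
\item The density tail is given by the single elementary function (\ref{Z}). At future infinity it leaves the profile $R^{\sqrt3-3}$.
\end{itemize}
We have not treated perturbations outside the Szekeres family, the evolution after a shell crossing, or a loitering shell with $f=0$, which corresponds to the extremal mass $9\Lambda M^2=1$.

\end{document}
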